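\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\FLAd}{\mathrm{FLAd}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Pretzels and layered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, as monoids of birooted graphs, all left adequate and all two-sided adequate monoids defined by relations in which one side is formally idempotent. This class contains the free objects, the inverse monoids and the pretzel monoids of Heath, Kambites and Szak\'acs. We also answer a question of those authors: for every right cancellative monoid $C$ we construct a left adequate expansion which consists of finite graphs, has maximal right cancellative image $C$, and is free when $C$ is free. We give a presentation for this expansion. Finally, we show that graph models of this kind do not exist for arbitrary presentations.
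\end{abstract}

\maketitle

\section{Introduction}

\textit{Adequate} and \textit{left adequate} monoids go back to Fountain \cite{fountain:pp,fountain:adequate}. They retain from inverse monoids the commuting idempotents and the control which these exert over cancellation, but they need not be regular. Inverse monoids have a well-developed geometric theory. Munn \cite{munn} described the free objects by trees, Margolis and Meakin \cite{mm} built expansions of groups from subgraphs of Cayley graphs, and Stephen \cite{stephen} showed that, for any presentation, equality is detected by graphs obtained from words by sewing and folding.

The corresponding theory for adequate monoids is much less complete. Kambites \cite{kambites:free,kambites:left} realised the free objects as monoids of retracted trees. Heath, Kambites and Szak\'acs \cite{hks} then proved that, for an $X$-generated right cancellative monoid $C$, the monoid
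\[\mathrm{LAd}\langle X \mid w=w^+ \text{ for } w\in X^* \text{ with } [w]_C=1\rangle\]
is isomorphic to a monoid $\PT(C;X)$ of finite graphs, their \textit{pretzel monoid} \cite[Corollary 5.10]{hks}. They identified two further goals. One is a version of Stephen's method. The other arises because the maximal right cancellative image of $\PT(C;X)$ is $C$ only when $C$ is defined by relations of the form $w=1$: they asked for an analogue of the Margolis--Meakin expansion for which this image is always $C$. Gould's graph expansion \cite{gould} has the right image, but it is left ample, and so does not recover the free left adequate monoid.

Related work includes the algebraic theory of covers and expansions of (left) Ehresmann monoids \cite{bgg,bggw,ggw}, and Heath's description of free left $h$-adequate monoids by trees \cite{heath:h}. We know of no earlier solution to either problem, although we have not been able to consult the thesis \cite{heath:thesis}.

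Our first result (Theorem~\ref{thm:main}) is a version of Stephen's theorem for every presentation in which each relation has one side idempotent in the free object. We call these presentations \textit{semi-idempotent}. The result holds for left adequate and for two-sided adequate monoids alike. In particular, the theorem of \cite{hks} extends from the words representing $1$ in a right cancellative monoid to an \textit{arbitrary} set of words or trees, once a folding rule is added; for finite sets this solves the uniform word problem in polynomial time. Relations such as $w=1$ and $u^+=v^+$ are also allowed, and every inverse monoid has a presentation of this kind.

Our second result (Theorems~\ref{thm:layered} and~\ref{thm:presentation}) answers the question about expansions, for every right cancellative monoid $C$. The elements of our expansion are finite graphs lying over the Cayley graph of $C$, in which the ancestors of each vertex form an exact copy of the ancestors of its image. We call such graphs \textit{layered}.

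One would like Stephen's theorem for all presentations, but this is false. We give a two-relation presentation for which equality cannot be detected by morphisms of graphs. It can be rewritten so that each relation has a single letter on one side, so in this sense the hypothesis of Theorem~\ref{thm:main} is sharp.

There are six further sections. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:folding} introduces our operations on graphs, and Section~\ref{sec:semi} proves that they capture semi-idempotent presentations. Section~\ref{sec:layered} constructs the expansion, and Section~\ref{sec:presentation} proves its presentation. Section~\ref{sec:limits} contains the negative results.

\section{Adequate Monoids}\label{sec:prelim}

\subsection{Adequacy}

A monoid $M$ is \textit{left adequate} if its idempotents commute and for each $a\in M$ there is an idempotent $a^+$ such that $ba=ca \iff ba^+=ca^+$ for all $b,c\in M$. Equivalently, it is a monoid with a unary operation satisfying
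\begin{gather*}
a^+a=a,\qquad (a^+b^+)^+=a^+b^+=b^+a^+,\qquad (ab)^+=(ab^+)^+,\\
a^2=a\ \rightarrow\ a=a^+,\qquad ac=bc\ \rightarrow\ ac^+=bc^+ .
\end{gather*}
It is \textit{adequate} if it also has an operation $a\mapsto a^*$ satisfying the left-right duals of these laws. Both classes are quasi-varieties, so presentations make sense in each. Generation always refers to the signature which includes the unary operations. Until the end of Section~\ref{sec:semi} we treat the \textit{one-sided case} and the \textit{two-sided case} together.

The idempotents form a semilattice $E(M)$, ordered by $e\le f$ if $ef=e$. We shall freely use that, for $a,b\in M$ and $e,f\in E(M)$, we have $(ea)^+=ea^+$ and $(ab)^+\le a^+$, and that $e\le f$ implies $(ae)^+\le (af)^+$.

Since idempotents commute, the regular elements of $M$ form an inverse submonoid, and $m^+=mm^{-1}$ for regular $m$. For such $m$ we write $m^*=m^{-1}m$. In the two-sided case this agrees with the given operation.

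\begin{lem}\label{lem:regular}
If $m$ is regular, $f$ is idempotent and $(mf)^+=m^+$, then $mf=m$.
\end{lem}

\begin{proof}
We have $m=(mf)^+m=mfm^{-1}m=mm^{-1}mf=mf$.
\end{proof}

\subsection{Graphs and Terms}

Fix a non-empty set $X$. A \textit{graph} is a set $V$ of vertices, possibly infinite, with a subset of $V\times X\times V$ as its edges. Thus parallel edges with the same label are always merged. Paths are directed. An edge is \textit{cyclic} if it lies on a closed path, and is a \textit{bridge} if its deletion disconnects its ends in the underlying undirected multigraph.

A \textit{birooted} graph $G$ has a start vertex $\alpha(G)$ and an end vertex $\omega(G)$. Morphisms preserve labelled edges. Two birooted graphs are \textit{equivalent} if each admits a root-preserving morphism to the other. A finite birooted graph $G$ has a minimal retract, its \textit{core} $\ol G$, and finite birooted graphs are equivalent exactly when their cores are isomorphic \cite{hell}.

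We write $G\times G'$ for the result of gluing the end of $G$ to the start of $G'$. We write $G^{(+)}$ for $G$ with its end moved to its start, and $G^{(*)}$ for $G$ with its start moved to its end. Beginning with a single vertex for $1$ and a single edge for each $x\in X$, these operations assign a birooted \textit{tree} to each term over $X$. The path from its start to its end is the \textit{trunk}, and the term is \textit{trunkless} if this path is empty. Up to the monoid laws, every term has the form
\begin{equation}\label{eq:flat}
s=s_0x_1s_1\cdots x_ns_n \qquad (x_i\in X,\ s_i \text{ trunkless}),
\end{equation}
where $x_1\cdots x_n$ labels the trunk.

We write $[t]_M$ for the value of a term $t$ in an $X$-generated (left) adequate monoid $M$. Trunkless terms have idempotent values. By \cite{kambites:free,kambites:left}, two terms are equal in the free object if and only if their trees are equivalent, so we may also speak of the value of a tree. In the one-sided case the free object is denoted $\FLAd(X)$, and the trees which occur are the finite ones with all edges directed away from the start.

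\subsection{Reading Terms in Graphs}

A term $t$ is \textit{readable} from $p$ to $q$ in a graph $H$ if there is a morphism from its tree to $H$ sending the start to $p$ and the end to $q$. A trunkless term is \textit{readable at} $p$ if it is readable from $p$ to $p$. Let $t^H$ be the set of pairs $(p,q)$ such that $t$ is readable from $p$ to $q$. Then $(st)^H$ is the composite of $s^H$ and $t^H$, while $(t^+)^H$ and $(t^*)^H$ are the identity relations on the domain and range of $t^H$.

For a class $\mathcal C$ of graphs, let $\Rel(\mathcal C)$ be the algebra of terms modulo the congruence which relates $s$ and $t$ when $s^H=t^H$ for all $H\in\mathcal C$. It satisfies the identities defining (left) adequacy, although not necessarily the quasi-identities.

Say that a birooted graph $G$ \textit{represents} $t$ over $\mathcal C$ if, for all $H\in\mathcal C$, the term $t$ is readable from $p$ to $q$ in $H$ exactly when some morphism $G\to H$ sends the start to $p$ and the end to $q$.

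\begin{lem}\label{lem:represent}
Let $G$ and $G'$ represent $s$ and $t$ over $\mathcal C$.
\begin{enumerate}[label=(\roman*)]
\item The graphs $G\times G'$ and $G^{(+)}$ represent $st$ and $s^+$, and in the two-sided case $G^{(*)}$ represents $s^*$. Any graph equivalent to $G$ represents $s$. So does the target of any root-preserving morphism from $G$ through which all morphisms from $G$ to members of $\mathcal C$ factor.
\item If $G,G'\in\mathcal C$, then the following are equivalent: $s=t$ in $\Rel(\mathcal C)$; the term $t$ is readable from start to end in $G$ and $s$ is readable from start to end in $G'$; the graphs $G$ and $G'$ are equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate from the definitions. In (ii), the identity maps show that $s$ is readable from start to end in $G$, and $t$ in $G'$, so the first condition implies the second. The second implies the third by the definition of representation, and the third implies the first by composing morphisms.
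\end{proof}

\section{Sewing and Folding}\label{sec:folding}

\subsection{Pretzel-shaped Graphs}

Call a graph \textit{pretzel-shaped} if
\begin{enumerate}[label=(P\arabic*)]
\item every edge is cyclic or a bridge; and
\item every cyclic edge $p\xrightarrow{x}q$ is the only $x$-edge leaving $p$ and the only $x$-edge entering $q$.
\end{enumerate}
Condition (P1) is suggested by \cite[Proposition 3.11]{hks}. Condition (P2) reflects the fact that $ab^+=aba$ whenever $ab$ is idempotent \cite[Lemma 2.4]{hks}.

\begin{lem}\label{lem:adequate}
If $H$ is pretzel-shaped, then $\Rel(\{H\})$ is (left) adequate.
\end{lem}

\begin{proof}
We claim that if $r$ and $r'$ are reachable from a vertex $p$, and the same word labels paths from $r$ and from $r'$ to a vertex $q$, then $r=r'$. By induction it suffices to treat a single letter. If $r\ne r'$, then by (P2) neither of the edges $r\to q$ and $r'\to q$ is cyclic. Hence the paths from $p$ to $r$ and $r'$ avoid $q$, and $r\to q$ is not a bridge. This contradicts (P1).

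Suppose $(ac)^H=(bc)^H$ and $(p,r)\in(ac^+)^H$. Choose $q$ with $(r,q)\in c^H$. Then there is $r'$ with $(p,r')\in b^H$ and $(r',q)\in c^H$. The claim, applied to the trunk of $c$, gives $r=r'$, so $(p,r)\in(bc^+)^H$. By symmetry $(ac^+)^H=(bc^+)^H$.

Suppose $(a^2)^H=a^H$ and $(p,q)\in a^H$. There is $r$ with $(p,r),(r,q)\in a^H$, and $r=p$ by the claim. So the trunk of $a$ labels a closed path at $p$. By (P2) this is the only path from $p$ with that label, and so $q=p$. Thus $a^H=(a^+)^H$.

The dual laws follow by reversing edges.
\end{proof}

\subsection{Closure}

A presentation $\mathcal P=\langle X\mid s_i=t_i\ (i\in I)\rangle$ is \textit{semi-idempotent} if every $t_i$ is trunkless. A graph $H$ is \textit{closed} if it satisfies (P2) and $s_i^H=t_i^H$ for all $i$. Equivalently, none of the following moves changes it.
\begin{itemize}
\item \textit{Identification.} If $s_i$ is readable from $p$ to $q$, identify $p$ and $q$.
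\item \textit{Folding.} Let $p\xrightarrow{x}q$ be cyclic. If there is an edge $p\xrightarrow{x}q'$, identify $q$ and $q'$. If there is an edge $p'\xrightarrow{x}q$, identify $p$ and $p'$.
\item \textit{Sewing.} If exactly one of $s_i^+$ and $t_i$ is readable at $p$, attach a copy of the tree of the other to $p$ by its root.
\end{itemize}
The first move generalises the idempath identification of \cite{hks}. The other two are restricted forms of Stephen's operations \cite{stephen}.

Given a graph $G=G_0$, form $G_{n+1}$ by performing all the moves available in $G_n$, and let $\wt G$ be the direct limit of the $G_n$. We call $\wt G$ the \textit{closure} of $G$.

\begin{lem}\label{lem:closure}
The graph $\wt G$ is closed, and every morphism from $G$ to a closed graph factors through $G\to\wt G$. If $G$ satisfies \textup{(P1)}, then $\wt G$ is pretzel-shaped.
\end{lem}

\begin{proof}
Any reading of a term in $\wt G$, or configuration calling for a folding, is finite. It therefore occurs in some $G_n$ and is dealt with in $G_{n+1}$. So $\wt G$ is closed. A morphism from $G_n$ to a closed graph identifies each pair which the moves identify, and extends over each sewn tree. It therefore factors through $G_{n+1}$, and the second assertion follows.

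Attaching trees preserves (P1). Each pair identified by one of the other moves is joined by a path. So let $G'$ be obtained from a graph satisfying (P1) by identifying the ends of each of a family of paths, and let $\epsilon$ be an edge whose image in $G'$ is not cyclic. Then $\epsilon$ is not cyclic, so it is a bridge. It lies on none of the chosen paths, since these become closed. Hence no vertices on opposite sides of $\epsilon$ are identified, and its image is a bridge. Thus every $G_n$ satisfies (P1). Finally, an edge of $\wt G$ which is not a bridge comes from an edge of some $G_n$ which is not a bridge, and so is cyclic.
\end{proof}

We write $\Gamma(t)$ for the closure of the tree of $t$, with the induced roots. It is pretzel-shaped, and represents $t$ over the class of closed graphs.

\section{Semi-idempotent Presentations}\label{sec:semi}

We must show that the moves never identify too much. To do so we build a single closed graph from the monoid itself. The method is that of canonical models in modal logic, and in the two-sided case the links below correspond to arrows in Lawson's category of an Ehresmann semigroup \cite{lawson}.

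\subsection{Trees of Sch\"utzenberger Graphs}

Let $M$ be any $X$-generated (left) adequate monoid. We write $[t]$ for $[t]_M$, and identify letters with their values. If $e$ is idempotent and $e\in exM$, then $ex$ is regular and $(ex)^+=e$. A triple $(e,x,f)\in E(M)\times X\times E(M)$ is
\begin{itemize}
\item an \textit{inner link} if $e\in exM$ and $f=(ex)^*$;
\item an \textit{outer link} if $e\notin exM$ and $(exf)^+=e$, and, in the two-sided case, $(exf)^*=f$.
\end{itemize}

\begin{lem}\label{lem:links}
\begin{enumerate}[label=(\roman*)]
\item Every link $(e,x,f)$ satisfies $e\le(xf)^+$. In the two-sided case, the links are exactly the triples with $(exf)^+=e$ and $(exf)^*=f$.
\item If $(e,x,f)$ is an outer link, then there is no inner link of the form $(e,x,f')$ or $(e',x,f)$.
\item Let $e,f$ be idempotents with $e\le(xf)^+$. Then there is a link $(e,x,g)$ with $g\le f$ and $exg=exf$, with the following property. Any link $(h,x,h')$ with $h\le e$ and $h'\le f$ has $h'\le g$, and is inner if $(e,x,g)$ is inner.
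\end{enumerate}
\end{lem}

\begin{proof}
The conditions $e\le(xf)^+$ and $(exf)^+=e$ are equivalent. If they hold and $e\in exM$, then $exf=ex$ by Lemma~\ref{lem:regular}. Part (i) follows.

In (ii), the first form is excluded by definition. If $(e',x,f)$ is inner, then $f=(e'x)^{-1}e'xf\in Mxf$, so $xf$ is regular. Then $exf$ is regular, and $e=(exf)^+\in exfM\subseteq exM$, a contradiction.

For (iii), first suppose $e\in exM$ and put $g=(ex)^*$. Since $exf=ex$, we have $g\le f$ and $exg=exf$. If $h\le e$ then $h=he\in hxM$, so any link $(h,x,h')$ is inner, and $h'=(hex)^*\le g$. Now suppose $e\notin exM$. In the one-sided case take $g=f$. In the two-sided case take $g=(exf)^*=(ex)^*f$. Then $exg=exf$, and $h'=(hx)^*h'\le g$.
\end{proof}

For $e\in E(M)$, the \textit{Sch\"utzenberger graph} $\Sigma_e$ has as its vertices the $\mathcal R$-class $R_e$ of $e$, which consists of the regular elements $m$ with $m^+=e$. It has an edge $m\xrightarrow{x}mx$ whenever $m,mx\in R_e$. The \textit{type} of a vertex $m$ is $\tau(m)=m^*$.

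\begin{lem}\label{lem:schutz}
Let $m$ be a vertex of $\Sigma_e$.
\begin{enumerate}[label=(\roman*)]
\item Taking types sends edges to inner links. Every inner link starting (respectively, ending) at $m^*$ comes from an edge starting (respectively, ending) at $m$.
\item At most one $x$-edge leaves $m$, and at most one enters it.
\item If $m[s]=m$, then the trunk of $s$ labels a closed path at $m$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $mx\in R_e$ if and only if $m\in mxM$, that is, $m^*\in m^*xM$. In this case $(mx)^*=(m^*x)^*$. If $(h,x,m^*)$ is an inner link, then $m'=m(hx)^{-1}$ lies in $R_e$, has type $h$, and satisfies $m'x=m$. This proves (i).

If an $x$-edge leaves a vertex $m'$, then $(m')^*\le x^+$, so $m'x^+=m'$. Since $m'x=m''x$ implies $m'x^+=m''x^+$, part (ii) follows.

For (iii), write $s$ as in \eqref{eq:flat}. Every initial segment of the product $m[s_0]x_1[s_1]\cdots x_n[s_n]=m$ lies in $R_e$. By Lemma~\ref{lem:regular}, each factor $[s_i]$ leaves the preceding segment unchanged.
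\end{proof}

We now build a graph $K$ in stages, from copies of the $\Sigma_e$ which we call \textit{blocks}. Begin with one copy of each $\Sigma_e$. For every vertex $p$ created at a given stage and every outer link $(\tau(p),x,f)$, add at the next stage a new copy of $\Sigma_f$, with an $x$-edge from $p$ to its vertex $f$. In the two-sided case, for every outer link $(f,x,\tau(p))$, also add a new copy of $\Sigma_f$ with an $x$-edge from its vertex $f$ to $p$. Edges within blocks are \textit{inner}, and the others are \textit{outer}.

By construction and Lemmas~\ref{lem:links}(ii) and~\ref{lem:schutz}, the following hold.
\begin{enumerate}[label=(K\arabic*)]
\item Taking types sends inner and outer edges to inner and outer links. Every link starting at $\tau(p)$ comes from an edge starting at $p$. In the two-sided case the dual also holds.
\item Contracting the blocks leaves a forest. So cyclic edges are inner, and paths with the same start and end cross the same outer edges in the same order.
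\item An inner edge $p\xrightarrow{x}q$ is the only $x$-edge leaving $p$ and the only one entering $q$.
\end{enumerate}

\begin{lem}\label{lem:truth}
Let $t$ be a term, $p$ a vertex of $K$ and $f\in E(M)$.
\begin{enumerate}[label=(\roman*)]
\item If $(p,q)\in t^K$, then $\tau(p)\le([t]\tau(q))^+$.
\item If $\tau(p)\le([t]f)^+$, then $(p,q)\in t^K$ for some $q$ with $\tau(q)\le f$.
\end{enumerate}
In particular, a trunkless term $t$ is readable at $p$ if and only if $\tau(p)\le[t]$.
\end{lem}

\begin{proof}
We use induction on $t$. In the two-sided case we prove the dual statements at the same time, noting that the definition of a link is self-dual by Lemma~\ref{lem:links}(i). The case $t=1$ is trivial, and the case of a letter follows from (K1) and Lemma~\ref{lem:links}(i),(iii).

For a product $t=t't''$, apply the inductive hypothesis to each factor, using $([t]f)^+=([t']([t'']f)^+)^+$. For $t=s^+$, the hypothesis for $s$ (with $f=1$ in (ii)) shows that $t$ is readable at $p$ if and only if $\tau(p)\le[t]$. Since $[t]$ is idempotent and $t^K$ is contained in the identity relation, this gives (i), (ii) and their duals. The case $t=s^*$ is dual.
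\end{proof}

\begin{lem}\label{lem:Kclosed}
The graph $K$ is closed for any semi-idempotent presentation whose relations hold in $M$.
\end{lem}

\begin{proof}
Condition (P2) follows from (K2) and (K3). Suppose $[s]=[t]$ with $t$ trunkless. By Lemma~\ref{lem:truth}, the terms $s^+$ and $t$ are readable at the same vertices. It remains to show that $(p,q)\in s^K$ implies $p=q$.

Let $p$ be the vertex $m$ of its block. As $[s]$ is idempotent, Lemma~\ref{lem:truth} gives $m^*\le[s]$, so $m[s]=m$. By Lemma~\ref{lem:schutz}(iii), the trunk of $s$ labels a closed path of inner edges at $p$. By (K3) no other path from $p$ has this label, so $q=p$.
\end{proof}

\begin{prop}\label{prop:faithful}
If $s^K=t^K$, then $[s]=[t]$.
\end{prop}

\begin{proof}
Define the \textit{weight} of a path $p_0\xrightarrow{x_1}\cdots\xrightarrow{x_n}p_n$ to be $\tau(p_0)x_1\tau(p_1)\cdots x_n\tau(p_n)$. An inner edge from $m$ to $m'=mx$ has weight $m^*x(mx)^*=m^{-1}m'$. It follows that any path within a block from $m$ to $m'$ has weight $m^{-1}m'$. By (K2), the weight of a path in $K$ therefore depends only on its start and end.

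Write $s$ as in \eqref{eq:flat}. A \textit{reading} of $s$ is a path $p_0\xrightarrow{x_1}\cdots\xrightarrow{x_n}p_n$ with $s_i$ readable at $p_i$ for each $i$. Put $f_i=[s_ix_{i+1}\cdots x_ns_n]^+$. Then
\[f_i\le[s_i],\qquad f_{i-1}\le(x_if_i)^+,\qquad [s]=f_0x_1f_1\cdots x_nf_n,\]
and by Lemma~\ref{lem:truth} every reading has $\tau(p_i)\le f_i$.

Put $g_0=f_0$. Apply Lemma~\ref{lem:links}(iii) repeatedly to obtain links $(g_{i-1},x_i,g_i)$ with $g_i\le f_i$ and $g_{i-1}x_ig_i=g_{i-1}x_if_i$. By (K1) these come from a path $P$ in $K$. It is a reading of $s$ by Lemma~\ref{lem:truth}, and its weight is $[s]$. The last part of Lemma~\ref{lem:links}(iii) shows inductively that $P$ has the following property.
\begin{itemize}
\item[$(\dagger)$] In any reading of $s$, the type of each vertex is at most that of the corresponding vertex of $P$, and each edge corresponding to an inner edge of $P$ is inner.
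\end{itemize}
Choose a reading $P'$ of $t$ in the same way.

Since $s^K=t^K$, there is a reading $Q$ of $s$ with the same start and end as $P'$, and a reading $Q'$ of $t$ with the same start and end as $P$. Let $o$ count the outer edges of a path. By $(\dagger)$ and (K2),
\[o(Q)\le o(P)=o(Q')\le o(P')=o(Q).\]
So $P$ and $Q$ have their outer edges in the same positions, as do $P'$ and $Q'$.

For each of the four paths, let $\theta$ list the type of its first vertex, followed by the types of the terminal vertices of its outer edges. Comparing these lists coordinatewise, $(\dagger)$ and (K2) give
\[\theta(Q)\le\theta(P)=\theta(Q')\le\theta(P')=\theta(Q).\]
Hence $\theta(P)=\theta(Q)$. An inner link is determined by its first two entries, so $P$ and $Q$ have the same types at all corresponding vertices. They therefore have the same weight $[s]$. But $Q$ has the same start and end as $P'$, whose weight is $[t]$.
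\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{thm:main}
Let $M$ be the left adequate monoid, or the adequate monoid, defined by a semi-idempotent presentation. For terms $s$ and $t$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $[s]_M=[t]_M$;
\item $t$ is readable from start to end in $\Gamma(s)$, and $s$ is readable from start to end in $\Gamma(t)$;
\item $\Gamma(s)$ and $\Gamma(t)$ are equivalent.
\end{enumerate}
Thus $M$ is isomorphic to the monoid of equivalence classes of the graphs $\Gamma(t)$, where the product is given by gluing and taking the closure, and the unary operations by moving a root.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:adequate} and~\ref{lem:closure}, the monoids $\Rel(\{\Gamma(s)\})$ and $\Rel(\{\Gamma(t)\})$ are (left) adequate and satisfy the defining relations. They are therefore quotients of $M$, and (i) implies (ii).

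By Lemma~\ref{lem:represent}(ii), each of (ii) and (iii) is equivalent to the assertion that $s^H=t^H$ for every closed graph $H$. The graph $K$ built from $M$ is closed by Lemma~\ref{lem:Kclosed}, so this assertion implies (i) by Proposition~\ref{prop:faithful}. The description of the operations follows from Lemmas~\ref{lem:represent} and~\ref{lem:closure}.
\end{proof}

\begin{cor}\label{cor:finite}
Let $\mathcal E$ be any set of terms, and let $M$ be the left adequate or adequate monoid $\langle X\mid t=t^+\ (t\in\mathcal E)\rangle$. Then each $\Gamma(s)$ is a quotient of the tree of $s$, and $M$ is isomorphic to the monoid of finite graphs $\ol{\Gamma(s)}$, multiplied by gluing, identifying, folding and retracting. For finite $\mathcal E$, the word problem is decidable in time polynomial in the total length of $\mathcal E$ and the two given terms.
\end{cor}

\begin{proof}
Sewing never applies, so the description follows from Theorem~\ref{thm:main}. Each non-trivial move reduces the number of vertices. For a finite graph $H$, the relation $t^H$ can be computed in polynomial time by recursion on $t$. So in polynomial time we can construct the closures and test condition (ii) of the theorem.
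\end{proof}

\begin{cor}\label{cor:pretzel}
Let $C$ be an $X$-generated right cancellative monoid, and take $\mathcal E=\{w\in X^*: [w]_C=1\}$ in Corollary~\ref{cor:finite}. Then folding may be omitted. In the one-sided case $M\cong\PT(C;X)$, and in the two-sided case $M$ has the same description using two-sided trees.
\end{cor}

\begin{proof}
By \cite[Theorem 4.1]{hks} and the remark preceding it, $\mathcal E$ is the set of words representing $1$ in some $X$-generated free product of a group and a free monoid. This monoid embeds in a group, whose Cayley graph with respect to $X$ is closed and receives a morphism from every tree. Hence, in any graph obtained from a tree by moves, every closed path has its label in $\mathcal E$.

A folding at a cyclic edge $p\xrightarrow{x}q$, with return path labelled $w$, identifies the ends of a path labelled $wx$ or $xw$. Both words label closed paths, so the folding is an identification. The cores of trees after all identifications are, by definition, the elements of $\PT(C;X)$.
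\end{proof}

\begin{example}
In general folding is needed. Take the single relation $xy=(xy)^+$. In the path labelled $yxyx$, identification closes up the middle two edges, and two foldings then identify the start with the end. So $yxyx$ is idempotent. The path labelled $yx$ is already closed as a graph, so $yx$ is not idempotent. This cannot happen in a pretzel monoid, since $xy=1$ implies $yx=1$ in a right cancellative monoid.
\end{example}

Theorem~\ref{thm:main} also gives a geometric cover of every (left) adequate monoid.

\begin{cor}
Every $X$-generated (left) adequate monoid $M$ is a quotient of a monoid $M^\sharp$ with a semi-idempotent presentation on $X$, in such a way that each regular element of $M$ has exactly one preimage. In particular, every inverse monoid has a semi-idempotent presentation.
\end{cor}

\begin{proof}
Define $M^\sharp$ by all relations with a trunkless side which hold in $M$. Suppose that $[s]_M=[t]_M$ is regular, with inverse $[s']_M$. The defining relations of $M^\sharp$ include $ss'=s^+$, $ss'=t^+$, $s's=(s's)^+$ and $s't=(s's)^+$. So in $M^\sharp$ we have $t=ss't=ss's=s$.
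\end{proof}

\section{Layered Monoids}\label{sec:layered}

In this section and the next we work in the one-sided case, and fix an $X$-generated right cancellative monoid $C$. It is left adequate, with $c^+=1$ for all $c$. Its Cayley graph has vertex set $C$ and edges $c\xrightarrow{x}c[x]_C$.

\subsection{Layered Graphs}

A \textit{$C$-graph} is a finite birooted graph $G$, with every vertex reachable from the start, which admits a morphism $\pi$ to the Cayley graph sending the start to $1$. This morphism is unique, and we say that a vertex $q$ lies \textit{over} $\pi(q)$. Trees are $C$-graphs, and the class of $C$-graphs is closed under $\times$ and $(+)$.

The image $\Delta$ of $\pi$ is the \textit{shadow} of $G$. We write $c\preceq d$ if there is a path in $\Delta$ from $c$ to $d$. An \textit{ancestor} of a vertex $q$ of $G$ is a vertex from which $q$ is reachable, possibly $q$ itself. We call $G$ \textit{layered} if, for every vertex $q$,
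\begin{enumerate}[label=(L\arabic*)]
\item distinct ancestors of $q$ lie over distinct elements of $C$; and
\item every edge of $\Delta$ ending at $\pi(q)$ is the image of an edge ending at $q$.
\end{enumerate}
In this case $q$ has a unique ancestor $q|_c$ over each $c\preceq\pi(q)$. If $d\preceq\pi(q)$, every path in $\Delta$ from $c$ to $d$ lifts to a path from $q|_c$ to $q|_d$. Condition (L1) is modelled on the embedding in \cite[Proposition 3.12]{hks}; condition (L2) is what will force the relations of $C$ to be remembered.

Root-preserving morphisms of $C$-graphs commute with $\pi$, so equivalent $C$-graphs have the same shadow. A retract of a layered graph is layered: (L1) is inherited, and (L2) follows on applying the retraction to a lifted edge.

Let $G$ be any $C$-graph. For each vertex $c$ of its shadow $\Delta$, let $U_c$ be the subgraph of $G$ induced on $\{g: c\preceq\pi(g)\}$. The \textit{layering} $\wh G$ has as vertices the pairs $(c,Y)$, where $Y$ is a component of the undirected graph underlying $U_c$. It has an edge
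\[(c,Y)\xrightarrow{x}(d,Z)\quad\text{whenever } c\xrightarrow{x}d \text{ is an edge of }\Delta\text{ and } Z\subseteq Y.\]
For a vertex $g$ of $G$, put $\hat g=(\pi(g),Y)$, where $Y$ is the component of $U_{\pi(g)}$ containing $g$. The roots of $\wh G$ are the images of those of $G$.

\begin{lem}\label{lem:layering}
The graph $\wh G$ is layered, with shadow $\Delta$. The map $g\mapsto\hat g$ is a morphism, and every morphism from $G$ to a layered graph, whether or not it preserves roots, factors through it.
\end{lem}

\begin{proof}
If $c\preceq d$, then each component of $U_d$ lies in exactly one component of $U_c$. This gives (L1) and (L2) for the map $(c,Y)\mapsto c$. Since $U_1=G$ is connected, the start is the only vertex over $1$, and lifting paths shows that every vertex is reachable from it. If $g\to g'$ is an edge of $G$, then $g$ and $g'$ lie in the same component of $U_{\pi(g)}$. So $g\mapsto\hat g$ is a morphism.

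Let $\phi\colon G\to H$ be a morphism with $H$ layered, and let the start of $G$ map to a vertex over $k$. Then $\phi(g)$ lies over $k\pi(g)$ for all $g$, and the shadow of $H$ contains the translate $k\Delta$. Define
\[\hat\phi(c,Y)=\phi(g)|_{kc}\qquad(g\in Y).\]
By (L1), adjacent vertices of $Y$ give the same value, so $\hat\phi$ is well defined. Given an edge $(c,Y)\xrightarrow{x}(d,Z)$, choose $g\in Z$. The edge $kc\xrightarrow{x}kd$ lifts to $\phi(g)|_{kc}\xrightarrow{x}\phi(g)|_{kd}$, so $\hat\phi$ is a morphism. Clearly $\hat\phi(\hat g)=\phi(g)$.
\end{proof}

\subsection{The Expansion}

Let $\LG(C;X)$ be the set of isomorphism types of the cores of the graphs $\wh T$, where $T$ ranges over trees, with operations
\[GH=\ol{\wh{G\times H}}\qquad\text{and}\qquad G^+=\ol{G^{(+)}}.\]
By Lemmas~\ref{lem:represent} and~\ref{lem:layering}, these operations are well defined and $\LG(C;X)\cong\Rel(\mathcal L)$, where $\mathcal L$ is the class of layered graphs. We call $\LG(C;X)$ the \textit{layered monoid} of $C$.

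\begin{lem}\label{lem:relations}
The following hold in $\LG(C;X)$, for terms $a,b$ and words $u,v,w\in X^*$:
\begin{align}
ab&=ab^+ &&\text{whenever } [ab]_C=[a]_C, \tag{R1}\label{R1}\\
(wv)^+au&=(wu)^+av &&\text{whenever } [a]_C=[w]_C \text{ and } [wu]_C=[wv]_C. \tag{R2}\label{R2}
\end{align}
\end{lem}

\begin{proof}
Let $H$ be layered, and let $a$ be readable from $p$ to $r$ in $H$. In \eqref{R1}, if $b$ is readable from $r$ to $q$, then $\pi(r)=\pi(q)$, so $r=q$ by (L1).

In \eqref{R2}, suppose that $u$ labels a path from $r$ to $q$ and that $wv$ labels some path from $p$. Then the shadow contains a path labelled $w$ from $\pi(p)$ to $\pi(r)$, and one labelled $v$ from $\pi(r)$ to $\pi(q)$. These lift to paths from $p=q|_{\pi(p)}$ to $r=q|_{\pi(r)}$, and from $r$ to $q$. So $(wu)^+av$ is readable from $p$ to $q$. The converse is symmetric.
\end{proof}

Taking $a=1$ and $w$ empty in \eqref{R2} gives
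\begin{equation}\label{eq:compatible}
v^+u=u^+v\qquad\text{whenever } [u]_C=[v]_C.
\end{equation}

\begin{thm}\label{thm:layered}
The monoid $\LG(C;X)$ is left adequate and $X$-generated. The map $G\mapsto\pi(\omega(G))$ is a morphism onto $C$ under which only idempotents map to $1$, and $C$ is the maximal right cancellative image of $\LG(C;X)$.
\end{thm}

\begin{proof}
The map is well defined on equivalence classes and sends the value of a term $t$ to $[t]_C$, so it is a surjective morphism. If $[t]_C=1$, then $t=t^+$ by \eqref{R1} with $a=1$. In particular this holds if $t$ is idempotent in $\LG(C;X)$, since $1$ is the only idempotent of $C$.

By right cancellativity and (L1), at most one $x$-edge enters each vertex of a layered graph $H$. So $(ac)^H=(bc)^H$ implies $(ac^+)^H=(bc^+)^H$, exactly as in Lemma~\ref{lem:adequate}. Hence $\LG(C;X)$ is left adequate.

A monoid morphism to a right cancellative monoid sends idempotents to $1$. It therefore identifies each term with the label of its trunk. By \eqref{eq:compatible} it also identifies words which are equal in $C$, so it factors through $C$.
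\end{proof}

\begin{example}
Let $C=\mathbb N^2$ be the free commutative monoid on $x$ and $y$. The shadow of $(xy)^+yx$ is a square, and its layering consists of two squares sharing their start vertex. The core is a single square, which also represents $(yx)^+xy$. On the other hand, the trees of $xy^+$ and $(xy)^+x$ are already layered, and are inequivalent. So the monoid is not left ample.
\end{example}

\section{A Presentation}\label{sec:presentation}

Let $N$ be the left adequate monoid on $X$ defined by all the relations \eqref{R1} and \eqref{R2}. By the previous section it maps onto $\LG(C;X)$, and hence onto $C$. Our aim is to show that $N\cong\LG(C;X)$. In calculations we identify terms and trees with their values in $N$.

Fix trees $S$ and $T$ such that $\wh S$ and $\wh T$ are equivalent. They have the same shadow $\Delta$, and their end vertices lie over the same element $z$. We write $v\colon c\to d$ to mean that the word $v$ labels a path in $\Delta$ from $c$ to $d$.

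For $c\in C$, put
\[A_c=\{a\in N : [a]_C=c,\text{ and } a^+\le w^+ \text{ for every label $w$ of a path from $1$ in }\Delta\}.\]
Write $b\equiv_c b'$ if $ab=ab'$ for all $a\in A_c$. For idempotents $e,f$, write $e\le_c f$ if $ef\equiv_c e$.

\begin{lem}\label{lem:guard}
We have $S^+,T^+\in A_1$.
\end{lem}

\begin{proof}
Put $g=T^+$. We show that $g\le w^+$ by induction on the length of the path, the empty path being trivial. Let $wx$ label a path from $1$ in $\Delta$, with $g\le w^+$. Its last edge is the image of an edge of $T$. So some word $w'x$ with $[w']_C=[w]_C$ labels a path from the start of $T$, and $g\le(w'x)^+\le(w')^+$. By \eqref{eq:compatible} we have $gw=gw'$. Hence $g(wx)^+=(gwx)^+=(gw'x)^+=g$. The same argument applies to $S$.
\end{proof}

\begin{lem}\label{lem:calculus}
\begin{enumerate}[label=(\roman*)]
\item If $b\equiv_c b'$ and $h\equiv_{c[b]_C}h'$, then $bh\equiv_c b'h'$.
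\item If $b\equiv_c b'$, then $b^+\equiv_c(b')^+$.
\item If $u,v\colon c\to d$, then $u\equiv_c v$.
\item If $u\colon c\to d$ and $d\preceq c$, then $ue\equiv_c(ue)^+u$ for every $e\in E(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a\in A_c$. Part (i) holds because $ab\in A_{c[b]_C}$.

For (ii), we have $a(b')^+\in A_c$, so $a(b')^+b=a(b')^+b'=ab'=ab$. Left adequacy gives $a(b')^+b^+=ab^+$. By symmetry the left-hand side also equals $a(b')^+$.

For (iii), choose $w\colon1\to c$. By \eqref{R2}, $au=(wv)^+au=(wu)^+av=av$.

For (iv), choose $v\colon d\to c$. By (iii), $vu\equiv_d1$. By (ii), $(vu)^+\equiv_d1$, and so $v^+\equiv_d(vu)^+v^+=(vu)^+\equiv_d1$. Now \eqref{R1} gives $uev\equiv_c(uev)^+=(uev^+)^+\equiv_c(ue)^+$. Hence $ue\equiv_c uevu\equiv_c(ue)^+u$.
\end{proof}

We use parts (i)--(iii) without further comment. They show in particular that $\le_c$ is a preorder, that $e\le_c f$ and $e\le_c f'$ imply $e\le_c ff'$, and that $f\le_{c[x]_C}f'$ implies $(xf)^+\le_c(xf')^+$.

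The \textit{cone} of a vertex $r$ of $T$ is the subtree of vertices reachable from $r$. Let $\kappa(r)\in E(N)$ be its value when both roots are placed at $r$. Each component of $U_c$ is the cone of a vertex $m$, and we denote the corresponding vertex of $\wh T$ by $(c,m)$. Put
\[\tau(c,m)=(v\kappa(m))^+,\qquad\text{where } v\colon c\to\pi(m).\]
Up to $\equiv_c$, this does not depend on $v$.

For $c\preceq z$, let $m_c$ be the first trunk vertex of $T$ in $U_c$. Then $(c,m_c)$ is the ancestor over $c$ of the end of $\wh T$. Put $\tau_T(c)=\tau(c,m_c)$. We use the same notation for $S$.

\begin{lem}\label{lem:types}
For $c\preceq z$ we have $\tau_S(c)\equiv_c\tau_T(c)$. Moreover $\tau_T(c)\le_c\kappa(r)$ for every trunk vertex $r$ of $T$ over $c$, and likewise for $S$.
\end{lem}

\begin{proof}
Let $(c,m)\xrightarrow{x}(d,m')$ be an edge of $\wh T$. Some word $y$ labels a path in $T$ from $m$ to $m'$, and $\kappa(m)\le(y\kappa(m'))^+$. Taking $v\colon c\to\pi(m)$ and $v'\colon d\to\pi(m')$, we obtain
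\[\tau(c,m)\equiv_c(v\kappa(m))^+\le(vy\kappa(m'))^+\equiv_c(xv'\kappa(m'))^+\equiv_c(x\tau(d,m'))^+.\]
The value of a trunkless tree is the product of the elements $(xe)^+$ over the edges leaving its root, where $x$ is the label and $e$ is the value of the cone at the other end. So induction on height gives:
\begin{itemize}
\item[$(\ddagger)$] if a trunkless term $t$ is readable at $(c,m)$ in $\wh T$, then $\tau(c,m)\le_c t$.
\end{itemize}

If $r$ is a trunk vertex over $c$, then $\hat r=(c,m_c)$, and the cone of $r$ is readable there. This proves the second assertion.

By lifting paths, the term $(v\kappa(m_c))^+$ defining $\tau_S(c)$ is readable in $\wh S$ at the ancestor over $c$ of the end. A root-preserving morphism $\wh S\to\wh T$ sends this vertex to the corresponding vertex of $\wh T$. So $\tau_T(c)\le_c\tau_S(c)$ by $(\ddagger)$, and the reverse inequality is symmetric.
\end{proof}

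Write $\tau(c)$ for a fixed idempotent which is $\equiv_c$-equivalent to both $\tau_S(c)$ and $\tau_T(c)$. In either tree, if $c\preceq d\preceq\pi(m_c)$ then $m_d=m_c$. Hence
\begin{equation}\label{eq:push}
\tau(c)\equiv_c(v\tau(d))^+\qquad\text{if } v\colon c\to d \text{ and } d\preceq\pi(m_c).
\end{equation}
This applies in particular when $d\preceq c$, and then Lemma~\ref{lem:calculus}(iv) gives
\begin{equation}\label{eq:slide}
v\tau(d)\equiv_c\tau(c)v\qquad\text{if } v\colon c\to d\text{ and } d\preceq c\preceq z.
\end{equation}

Let $D_0,\dots,D_k$ be the strongly connected components of $\Delta$ which meet the images of \textit{both} trunks, in the order in which the trunks visit them. Then $1\in D_0$ and $z\in D_k$. Choose $d_i\in D_i$, with $d_k=z$. For $c\preceq z$, let $i(c)$ be the least $i$ with $c\preceq d_i$. The next lemma says that the other components carry no information of their own.

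\begin{lem}\label{lem:common}
If $c\preceq z$ and $v\colon c\to d_{i(c)}$, then $\tau(c)\equiv_c(v\tau(d_{i(c)}))^+$.
\end{lem}

\begin{proof}
We use downward induction on the finite poset of strongly connected components of $\Delta$. If $c$ lies in some $D_i$, then $i=i(c)$ and \eqref{eq:push} applies.

Otherwise one of the trunks has no vertex over the component of $c$. In that tree put $d=\pi(m_c)$, so that $c\preceq d$ and $d\not\preceq c$. This trunk has a vertex over $D_{i(c)}$, which belongs to $U_c$ and so does not precede $m_c$. Thus $d\preceq d_{i(c)}$, and $i(d)=i(c)$. The result follows from \eqref{eq:push} and the inductive hypothesis for $d$.
\end{proof}

\begin{thm}\label{thm:presentation}
For every $X$-generated right cancellative monoid $C$, the monoid $\LG(C;X)$ is the left adequate monoid on $X$ defined by the relations \eqref{R1} and \eqref{R2}.
\end{thm}

\begin{proof}
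It remains to show that $S=T$ in $N$. Choose $v_i\colon d_{i-1}\to d_i$. For $c\preceq z$, with $i=i(c)$ and $v\colon c\to d_i$, put
\[\Theta(c)=v\,\tau(d_i)\,v_{i+1}\,\tau(d_{i+1})\cdots v_k\,\tau(d_k).\]
Up to $\equiv_c$, this does not depend on $v$. For a trunk vertex $r$ of $T$, let $T^r$ be the cone of $r$, with start $r$ and end $\omega(T)$. We claim that
\begin{equation}\label{eq:claim}
\tau(c)\,T^r\equiv_c\Theta(c),\qquad\text{where } c=\pi(r).
\end{equation}
We argue backwards along the trunk. If $r=\omega(T)$, then $T^r=\kappa(r)$ and $\Theta(z)\equiv_z\tau(z)$, so the claim follows from Lemma~\ref{lem:types}.

Let $r\xrightarrow{x}r'$ be a trunk edge over $c\xrightarrow{x}c'$, and assume the claim for $r'$. Since $T^r=\kappa(r)xT^{r'}$, Lemma~\ref{lem:types} gives $\tau(c)T^r\equiv_c\tau(c)xT^{r'}$. If $c'\not\preceq c$, then $m_{c'}=r'$, so $\tau(c')\equiv_{c'}\kappa(r')=(T^{r'})^+$. If $c'\preceq c$, then $\tau(c)x\equiv_c\tau(c)x\tau(c')$ by \eqref{eq:slide}. In either case
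\[\tau(c)T^r\equiv_c\tau(c)x\tau(c')T^{r'}\equiv_c\tau(c)x\Theta(c').\]
Put $i=i(c)$, and take $v\colon c\to d_i$.

\textit{Case 1: $i(c')=i$.} Then $x\Theta(c')\equiv_c\Theta(c)$. By Lemma~\ref{lem:common}, $\tau(c)\equiv_c(v\tau(d_i))^+$, so $\tau(c)\Theta(c)\equiv_c\Theta(c)$. This gives \eqref{eq:claim}.

\textit{Case 2: $i(c')>i$.} No trunk vertex after $r$ lies over $D_i$. So the trunk visits $D_i$ at or before $r$, and as $c\preceq d_i$ we have $c\in D_i$. The trunk visits $D_{i+1}$ after $r$, so $i(c')=i+1$. Take $v'\colon c'\to d_{i+1}$. By \eqref{eq:slide},
\[v\tau(d_i)v_{i+1}\equiv_c\tau(c)vv_{i+1}\equiv_c\tau(c)xv'.\]
Hence $\Theta(c)\equiv_c\tau(c)x\Theta(c')$, which again gives \eqref{eq:claim}.

Finally, $T^+\equiv_1\tau(1)\equiv_1S^+$. Multiplying by $T^+$ and by $S^+$, which lie in $A_1$ by Lemma~\ref{lem:guard}, we get $T^+=T^+S^+=S^+$. At the start vertex, \eqref{eq:claim} gives $T=T^+\tau(1)T=T^+\Theta(1)$. In the same way $S=S^+\Theta(1)$, and so $S=T$.
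\end{proof}

Besides those in Theorem~\ref{thm:layered}, the layered monoid shares the following properties with the Margolis--Meakin expansion.

\begin{cor}\label{cor:properties}
Let $C$ be an $X$-generated right cancellative monoid.
\begin{enumerate}[label=(\roman*)]
\item The assignment $C\mapsto\LG(C;X)$ is an expansion in the sense of \cite{birget}: each generator-preserving morphism $C\to D$ of right cancellative monoids lifts to a generator-preserving morphism $\LG(C;X)\to\LG(D;X)$.
\item $\LG(X^*;X)=\FLAd(X)$.
\item $\LG(C;X)$ is a quotient of $\PT(C;X)$, and is finite if $C$ and $X$ are finite.
\item For finite $X$, the word problem of $\LG(C;X)$ is decidable if and only if that of $C$ is.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) holds because the defining relations for $C$ are among those for $D$. Part (ii) holds because every tree is layered when $C=X^*$.

The relations \eqref{R1} include those of $\PT(C;X)$. By \cite[Corollary 2.9]{hks}, each element of an $X$-generated left adequate monoid is the value of a retracted tree in which every non-empty path with idempotent label ends at a leaf. A finite right cancellative monoid is a group, so for finite $C$ such a tree has height at most $|C|$. Over a finite alphabet there are only finitely many retracted trees of bounded height. This proves (iii).

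If the word problem of $C$ is decidable, then we can construct layerings of trees and test them for equivalence. Conversely, $[u]_C=[v]_C$ if and only if $u^+v=v^+u$ in $\LG(C;X)$.
\end{proof}

\section{Limitations}\label{sec:limits}

We first show that Theorem~\ref{thm:main} does not extend to all presentations, however the graphs are chosen. Cycles of inequalities like the one below are a known obstruction to representing Ehresmann semigroups by binary relations; see Hirsch and Mikul\'as \cite{hirsch} and Stokes \cite[Example 3.5]{stokes}. The point here is that adequacy does not exclude them.

\begin{prop}\label{prop:nostephen}
Let $M$ be the left adequate monoid, or the adequate monoid, presented by
\[\langle x,y,z,w,a,b\mid xa^+y=zw,\ zb^+w=xy\rangle.\]
There is no assignment of birooted graphs $G(t)$ to terms $t$ such that
\begin{enumerate}[label=(\roman*)]
\item if there is a root-preserving morphism from the tree of $s$ to the tree of $t$, then there is one from $G(s)$ to $G(t)$; and
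\item $G(s)$ and $G(t)$ are equivalent if and only if $[s]_M=[t]_M$.
\end{enumerate}
\end{prop}

\begin{proof}
Such an assignment would give root-preserving morphisms
\[G(xy)\to G(xa^+y)\to G(zw)\to G(zb^+w)\to G(xy),\]
and so $xy=zw$ in $M$. We construct an adequate monoid in which the relations hold but $xy\ne zw$.

Take the category with objects $o_1,\dots,o_4$, generated by arrows
\[x\colon o_1\to o_2,\qquad y\colon o_2\to o_4,\qquad z\colon o_1\to o_3,\qquad w\colon o_3\to o_4\]
and idempotent loops $e$ at $o_2$ and $f$ at $o_3$, composed from left to right. It has four arrows from $o_1$ to $o_4$, namely $xy$, $xey$, $zw$ and $zfw$. These compose only with identity arrows, so any partition of them defines a congruence. Identify $xey$ with $zw$, and $zfw$ with $xy$. Adjoin a zero, as the value of all undefined products, and an identity, to obtain a monoid $B$.

The idempotents of $B$ are $0$, $1$ and the loops, and they commute. Put $m^+=m$ for idempotent $m$, and put $(ey)^+=e$ and $(fw)^+=f$. For every other arrow $m$, let $m^+$ be the identity arrow at its source. Then $m^+m=m$, and right multiplication by $m$ is injective on $Bm^+$. Indeed, this is trivial if $m$ is idempotent or has source $o_1$, and for $m\in\{y,ey,w,fw\}$ it follows from $xy\ne xey$ and $zw\ne zfw$. So $B$ is left adequate, and by symmetry it is adequate. Now send $a$ to $e$ and $b$ to $f$.
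\end{proof}

Introducing new generators for $xy$ and $zw$ gives a presentation of $M$ in which each relation has a single letter on one side, and the same proof applies to it. So in Theorem~\ref{thm:main} the empty trunk cannot be relaxed even to a trunk of length one.

One might also ask for more than Theorem~\ref{thm:layered} provides: an expansion with the right image which agrees with the pretzel monoid on groups, or one which is initial among all idempotent-pure covers with that image. Neither exists.

\begin{prop}
Let $X=\{x,y\}$, and let $A$ be an $X$-generated left adequate monoid with maximal right cancellative image $\mathbb N^2$, on its standard generators. All morphisms below preserve generators.
\begin{enumerate}[label=(\roman*)]
\item For some $n$, the monoid $A$ does not map onto $\PT(\mathbb Z_n^2;X)$.
\item There is an $X$-generated left adequate monoid with maximal right cancellative image $\mathbb N^2$, in which only idempotents map to the identity of $\mathbb N^2$, and onto which $A$ does not map.
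\end{enumerate}
\end{prop}

\begin{proof}
The maximal right cancellative image of $\FLAd(X)$ is $X^*$, so $A$ identifies two distinct retracted trees. Let $n$ exceed both of their heights. Neither tree has a non-empty path whose label is trivial in $\mathbb Z_n^2$. So they remain distinct in $\PT(\mathbb Z_n^2;X)$, which proves (i).

The retracted trees of height at least $n$ form an ideal $I$ of $\FLAd(X)$, and $a\in I$ if and only if $a^+\in I$. Let $A'$ be the quotient of $\FLAd(X)$ obtained by identifying two elements of $I$ whenever they are equal in $\LG(\mathbb N^2;X)$. Then $A$ does not map onto $A'$. The monoid $A'$ maps onto $\mathbb N^2$, and only trunkless trees map to the identity. Hence every idempotent $a$ of $A'$ satisfies $a=a^+$.

Suppose $ac=bc$ in $A'$. If this holds in $\FLAd(X)$, then so does $ac^+=bc^+$. Otherwise $ac^+$ and $bc^+$ lie in $I$ and are equal in $\LG(\mathbb N^2;X)$. So $A'$ is left adequate. Finally, $(x^n)^+(yx)^+xy=(x^n)^+(xy)^+yx$ in $A'$ by \eqref{eq:compatible}, so the maximal right cancellative image of $A'$ is $\mathbb N^2$.
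\end{proof}

Two questions are left open. We have not constructed a two-sided version of the layered monoid for cancellative $C$. We also have no characterisation of the presentations which do admit a graph model in the sense of Proposition~\ref{prop:nostephen}. Theorem~\ref{thm:presentation} shows that they need not be semi-idempotent.

\end{document}
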